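# A telescoping proof of the Peltomäki–Whiteland formula for k-abelian critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peltomäki and Whiteland proved that the $k$-abelian critical exponent of a Sturmian word is the Lagrange constant of its slope times the length of the longest interval of level $2k-2$. We give a short proof from the definitions, using one telescoping sum and one arithmetic progression. It determines the largest exponent of a $k$-abelian power to within $1$ for every period $m\ge k$. As a supplement, we show that the $k$-Lagrange spectrum contains a half-line, which Peltomäki and Whiteland left open.

## 1. Introduction

Write $|u|_w$ for the number of occurrences of a word $w$ in a word $u$. Two words are *$k$-abelian equivalent*, written $u\sim_k v$, if $|u|_w=|v|_w$ for every nonempty $w$ of length at most $k$. A *$k$-abelian power* of period $m$ and exponent $n$ is a concatenation of $n$ pairwise $k$-abelian equivalent words of length $m$. We allow $n=1$, which does not affect the limits below.

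Fix an irrational $\alpha\in(0,1)$. Let $E_k(m)$ be the supremum of the exponents of the $k$-abelian powers of period $m$ in a Sturmian word of slope $\alpha$. The *$k$-abelian critical exponent* and the *Lagrange constant* are
$$
\mathrm{Ac}_k(\alpha)=\limsup_{m\to\infty}\frac{E_k(m)}{m},
\qquad
\lambda(\alpha)=\limsup_{m\to\infty}\frac1{m\|m\alpha\|},
$$
where $\|\cdot\|$ is the distance to the nearest integer.

The points $0,-\alpha,\dots,-(2k-2)\alpha$ cut $\mathbb R/\mathbb Z$ into $2k-1$ arcs. Let $g_k=g_k(\alpha)$ be the length of the longest, denoted $\max L(2k-2)$ in [PW]. Note that $g_1=1$.

**Theorem 1.** *For all $m\ge k\ge1$,*
$$
\left|\,E_k(m)-\left\lceil \frac{g_k}{\|m\alpha\|}\right\rceil\right|\le 1. \tag{1}
$$
*Consequently, for all $k\ge1$, and with the value $\infty$ allowed,*
$$
\mathrm{Ac}_k(\alpha)=g_k\,\lambda(\alpha)=g_k\,\mathrm{Ac}_1(\alpha). \tag{2}
$$

### Previous work

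Richomme, Saari and Zamboni [RSZ] showed that abelian powers of every exponent start at every position of a Sturmian word. Fici et al. [F+] proved that $E_1(m)=\lfloor 1/\|m\alpha\|\rfloor$ and $\mathrm{Ac}_1=\lambda$.

Formula (2) is the main theorem of Peltomäki and Whiteland [PW, Theorem 3.12]. Their proof, the only earlier one I know of, has five steps.

1. A criterion for $k$-abelian equivalence of Sturmian factors, due to Karhumäki, Saarela and Zamboni [KSZ, Proposition 2.8]. It is proved by induction on $k$, with a case analysis of left and right special factors.
2. The description of abelian classes as arcs of the circle [RSV, F+].
3. A geometric argument combining these two results to describe the $k$-abelian classes by a partition of the circle that depends on $m$ [PW, Theorem 3.4].
4. A perturbation argument comparing this partition with a fixed one when $\|m\alpha\|$ is small [PW, Lemmas 3.8 and 3.10].
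5. A separate treatment of the other periods, and a reduction to denominators of convergents of $\alpha$ [PW, Proposition 3.11].

### What is new

The main contribution is the proof in Section 2, which assumes none of these results. We work on the real line, with the integers $\lfloor x+t\alpha\rfloor$, and make two simplifications.

* Steps 1–3 are replaced by an explicit count. The number of occurrences of a word in a Sturmian factor is a telescoping sum.
* Steps 4 and 5 disappear. We look at the *junctions* between the blocks of a power. The $2k-1$ integers around a junction define a partition that does not depend on $m$, and its longest interval has length exactly $g_k$.

The proof needs no induction, special factors or continued fractions, and it proves $\mathrm{Ac}_1=\lambda$ along the way. Estimate (1) needs no smallness hypothesis on $\|m\alpha\|$.

The telescoping device is classical. It is Hecke's argument [He] that intervals with length in $\mathbb Z+\alpha\mathbb Z$ have bounded discrepancy; see [BC] for the related use of coboundaries in counting factors. Floor functions are used for ordinary abelian powers in [RSZ, Section 6].

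Section 3 is not needed for Theorem 1. It recovers the results of [PW] on the density and the least accumulation point of the $k$-Lagrange spectrum, and proves the new result that this spectrum contains $(6/(2k-1),\infty)$ for $k\ge2$.

## 2. Proof of Theorem 1

For $x\in\mathbb R$ and $t\in\mathbb Z$ put
$$
h_t(x)=\lfloor x+t\alpha\rfloor .
$$
Let $W_m(x)$ be the binary word with letters $h_{t+1}(x)-h_t(x)$ for $0\le t<m$. Its first $t$ letters contain $h_t(x)-h_0(x)$ ones.

By definition, the Sturmian word of slope $\alpha$ and intercept $\rho$ has the factor $W_m(\rho+t\alpha)$ at position $t$. Under the other endpoint convention, one takes the left limit of $W_m$ at that point. Now $W_m$ is a $1$-periodic, right-continuous step function, and the points $\rho+t\alpha$, $t\ge 0$, are dense modulo $1$. So in both cases the factors of length $m$ are exactly the words $W_m(x)$, $x\in\mathbb R$.

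The following lemma is our form of the criteria in steps 1 and 3.

**Lemma 2.** *Let $m\ge k$ and $h_0(x)=h_0(y)$. Then $W_m(x)\sim_k W_m(y)$ if and only if*
$$
h_j(x)=h_j(y)\quad\text{and}\quad h_{m-j}(x)=h_{m-j}(y)\qquad(0\le j<k). \tag{3}
$$

*Proof.* For nonempty $w$, the number $|u|_w-|u|_{0w}-|u|_{1w}$ is $1$ if $w$ is a prefix of the binary word $u$, and $0$ otherwise. So, as noted in [KSZ], equivalent words have the same prefixes of length less than $k$, and by symmetry the same suffixes. They also have the same number of ones. Counting the ones in the first $j$ and the first $m-j$ letters gives (3).

Conversely, assume (3), and let $w$ be a word of length $\ell$, where $1\le\ell\le k$. The set $J=\{z\in[0,1):W_\ell(z)=w\}$ is defined by prescribing the values of $h_0(z),\dots,h_\ell(z)$, and each condition $h_j(z)=c$ defines an interval $[c-j\alpha,\ c+1-j\alpha)$. So either $J$ is empty and $w$ never occurs, or
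$$
J=[A-a\alpha,\ B-b\alpha)\qquad\text{with } A,B\in\mathbb Z,\quad a,b\in\{0,\dots,\ell\}.
$$
For any real $z$, counting the integers $N$ with $z-N\in J$ gives
$$
h_a(z)-h_b(z)+B-A=\begin{cases}1&\text{if }W_\ell(z)=w,\\ 0&\text{otherwise.}\end{cases}
$$
Sum this over $z=x+t\alpha$ for $0\le t\le m-\ell$:
$$
|W_m(x)|_w=\sum_{t=a}^{m-\ell+a}h_t(x)-\sum_{t=b}^{m-\ell+b}h_t(x)+(m-\ell+1)(B-A).
$$
All indices lie in $[0,m]$, and every index with $k\le t\le m-k$ occurs in both sums and cancels. By (3), the remaining terms do not change when $x$ is replaced by $y$. Hence $|W_m(x)|_w=|W_m(y)|_w$. ∎

*Proof of Theorem 1.* Cut the real line at the points of $\mathbb Z-j\alpha$, $|j|<k$, into intervals closed on the left and open on the right. Call these intervals *cells*. The function $h_j$ is nondecreasing and jumps exactly on $\mathbb Z-j\alpha$. Therefore
$$
x,y\text{ lie in the same cell}\iff h_j(x)=h_j(y)\text{ for all }|j|<k. \tag{4}
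$$
Modulo $1$, the cut points are a translate of $0,-\alpha,\dots,-(2k-2)\alpha$. So the longest cells have length $g_k$.

Given a real $x$ and an integer $p$, consider the arithmetic progression $x_i=x+i(m\alpha-p)$. Since $x_i+m\alpha=x_{i+1}+p$, we have
$$
W_{nm}(x)=W_m(x_0)\,W_m(x_1)\cdots W_m(x_{n-1})
$$
and
$$
h_{m-j}(x_i)=p+h_{-j}(x_{i+1}). \tag{5}
$$
Put $M=\lceil g_k/\|m\alpha\|\rceil$.

**Lower bound.** Let $p$ be the integer nearest to $m\alpha$, and let $n=M-1$. Then $n|m\alpha-p|<g_k$, so we can choose $x$ such that $x_0,\dots,x_n$ lie in one cell. By (4) and (5), any two of $x_0,\dots,x_{n-1}$ satisfy (3). By Lemma 2, the $n$ blocks of $W_{nm}(x)$ are equivalent. Hence $E_k(m)\ge M-1$.

**Upper bound.** Let $W_{nm}(x)$ be a $k$-abelian power of period $m$ and exponent $n\ge2$, and let $p$ be the number of ones in each block. For $0\le i<n$ we have $h_m(x_i)=p+h_0(x_i)$, so (5) gives $h_0(x_{i+1})=h_0(x_i)$. Thus Lemma 2 applies to the blocks.

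Together with (5), it shows that for $0\le j<k$, neither $h_j(x_i)$ nor $h_{-j}(x_{i+1})$ depends on $i\in\{0,\dots,n-1\}$. By (4), the points $x_1,\dots,x_{n-1}$ lie in one cell. Hence
$$
(n-2)\|m\alpha\|\le(n-2)|m\alpha-p|<g_k,
$$
and so $n\le M+1$.

This proves (1). Dividing by $m$ and taking the upper limit gives $\mathrm{Ac}_k(\alpha)=g_k\lambda(\alpha)$. The case $k=1$ reads $\mathrm{Ac}_1(\alpha)=\lambda(\alpha)$, and (2) follows. ∎

**Remark.** The ceiling in (1) cannot be replaced by a floor. Take $k=2$, $m=4$ and $\alpha$ slightly larger than $2/7$. Then $g_2/\|4\alpha\|=(1-2\alpha)/(4\alpha-1)$ is slightly less than $3$, while
$$
W_{16}(3/14)=0010\cdot0010\cdot0100\cdot0100
$$
is a $2$-abelian power of exponent $4$. So the estimate in [PW, Lemma 3.10], which is stated with a floor, is off by one. This has no effect on the limit formula proved there.

## 3. The k-Lagrange spectrum

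The *$k$-Lagrange spectrum* $\mathcal L_k$ is the set of finite values of $\mathrm{Ac}_k$. In this section $k\ge2$ and $d=2k-1$. We use three classical results, all of which can be found in [CF].

* **Perron's formula.** If $\alpha=[0;a_1,a_2,\dots]$, then
$$
\lambda(\alpha)=\limsup_{t\to\infty}\bigl(a_t+[0;a_{t+1},a_{t+2},\dots]+[0;a_{t-1},\dots,a_1]\bigr).
$$
* **Hurwitz's theorem.** Every irrational $\alpha$ has $\lambda(\alpha)\ge\sqrt5$.
* **Hall's theorem** [Ha]. Every real number has the form $N+[0;b_1,b_2,\dots]+[0;c_1,c_2,\dots]$, where $N\in\mathbb Z$, both continued fractions are infinite, and all $b_i,c_i\in\{1,2,3,4\}$.

Since $\alpha$ is irrational, the $d$ arcs defining $g_k$ are not all of equal length, so $g_k(\alpha)>1/d$. If $\alpha<1/d$, then $d-1$ of the arcs have length $\alpha$ and the remaining one is longer. Thus
$$
g_k(\alpha)=1-(d-1)\alpha\qquad(0<\alpha<1/d). \tag{6}
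$$
The right-hand side maps $(0,1/d)$ onto $(1/d,1)$.

**Corollary 3** ([PW, Theorems 3.14 and 3.15]). *The set $\mathcal L_k$ is a dense subset of $(\sqrt5/d,\infty)$. In particular, its least accumulation point is $\sqrt5/d$, and it is not closed.*

*Proof.* The inclusion follows from (2), Hurwitz's theorem and $g_k>1/d$.

For each integer $N\ge1$, the numbers whose continued fractions end in $N,N,N,\dots$ are dense in $(0,1)$. By Perron's formula they have Lagrange constant $\lambda_N=\sqrt{N^2+4}$. So by (2) and (6), $\mathcal L_k$ is dense in $(\lambda_N/d,\lambda_N)$. These intervals cover $(\sqrt5/d,\infty)$, because $\lambda_N\to\infty$ and $\lambda_{N+1}<3\lambda_N\le d\lambda_N$. ∎

The proof of density in [PW] uses Hall's ray, which was not needed here. Hall's theorem in fact gives more, and answers the question in [PW, Section 3.2] of whether $\mathcal L_k$ contains a half-line. We follow the standard construction of Hall's ray, but update the target value at each step.

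**Theorem 4.** *For every $k\ge2$, the set $\mathcal L_k$ contains $(6/(2k-1),\infty)$.*

*Proof.* Let $T>6/d$ and put $f(z)=T/(1-(d-1)z)$. Since $f(1/d)=Td>6$, there is a closed interval $I\subset(0,1/d)$ of positive length on which $f>6$. By (2) and (6), it suffices to find an irrational $\alpha\in I$ with $\lambda(\alpha)=f(\alpha)$.

Choose a finite sequence $P_0$ of positive integers such that $[0;P_0]$ and all continued fractions extending it lie in $I$. A long initial segment of the expansion of any irrational interior point of $I$ will do.

Given $P_{n-1}$, let $r_n=[0;P_{n-1}]\in I$, and use Hall's theorem to write
$$
f(r_n)=N+[0;b_1,b_2,\dots]+[0;c_1,c_2,\dots].
$$
Here $N$, $b_i$ and $c_i$ depend on $n$, and $N$ is positive because $f(r_n)>6$. Append a block to $P_{n-1}$ by setting
$$
P_n=(P_{n-1},\,c_n,\dots,c_1,\,N,\,b_1,\dots,b_n).
$$
The sequences $P_n$ define an infinite continued fraction $\alpha\in I$, and $r_n\to\alpha$.

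Now apply Perron's formula to $\alpha$. Two continued fractions $[0;\dots]$ that share their first $n$ partial quotients differ by at most $2^{1-n}$. So the term at the centre $N$ of the $n$th block is within $2^{2-n}$ of $f(r_n)$. By continuity of $f$, these terms tend to $f(\alpha)>6$. Every other term beyond $P_0$ is at most $4+1+1=6$. Hence $\lambda(\alpha)=f(\alpha)$. ∎

Peltomäki and Whiteland also ask for the largest half-line contained in $\mathcal L_k$. We do not determine it.
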